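\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Secant angles and the colored HOMFLY complexes of rational tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Wedrich's geometric model for the colored HOMFLY complex of a positive rational tangle. The grading of a generator is expressed by a closed formula in the angles of secants of a planar arc. With this formula, the effect of a twist is a count of the inversions of one permutation, and no cases have to be distinguished.
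\end{abstract}
\maketitle

\section{Introduction and statement of results}

Color the strands of a positive rational tangle by the exterior powers $\Lambda^i$ and $\Lambda^j$ of the standard representation of $\mathfrak{sl}_N$, with $i\geq j$ and $N\geq i+j$. Wedrich \cite{Wed} represents the categorified invariant of this tangle by the \emph{colored HOMFLY complex}. It is built one crossing at a time by means of twelve twist rules. Its chain spaces are sums of shifted copies of $j+1$ basic webs, and the shifts are monomials in $q$, $t$, $a=q^N$ and $s=q^{i-j}$.

The main theorem of \cite{Wed} reads these chain spaces off a planar picture, in the spirit of the models of Lawrence \cite{Law} and Bigelow \cite{Big} for the Jones polynomial. The picture consists of three marked points $X^+,X^-,Y$ and an arc $\alpha$. Generators correspond to $j$-tuples of points in which $\alpha$ meets $j$ vertical lines, and two local rules give their relative gradings. We recall the full statement as Theorem \ref{main} and deduce it from the following formula.

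\begin{thm}\label{formula}
Up to an overall shift, the Poincar\'e polynomial of the colored HOMFLY complex is $\sum_{\bar x}\deg(\bar x)\,W_h$. Here $\bar x=(x_1,\dots,x_j)$ runs over the tuples of intersection points, $h$ is the weight of $\bar x$, $W_h$ is the basic web of that weight, and
\begin{equation}\label{deg}
\deg(\bar x)=t^{-h/2}\;\prod_{r}\prod_{Z\in\{X^+,X^-,Y\}} m(Z)^{\,b(x_r,Z)}\;\prod_{r<r'}q^{\,2b(x_r,x_{r'})}.
\end{equation}
The integer $b(x,p)$ is the angle of the line through $x$ and $p$, continued along $\alpha$ and rounded to a whole number of half turns. The monomials $m(Z)$ are
\[
m(Y)=qt^{-1/2},\qquad m(X^-)=qs\,t^{-1/2},\qquad m(X^+)=q^{1-2j}as^{-1}t^{-1/2}.
\]
\end{thm}

The proof in \cite{Wed} starts from the local rules. It shows by a case analysis that they are consistent, and by another one that re-ordering verticals produces quantum binomial coefficients. It then compares slides and certain distinguished generators with each of the twelve twist rules. Starting from \eqref{deg} removes these steps. A function needs no consistency check. Moreover, $b(x,p)$ changes only when one of the two points passes above the other, so the whole coefficient in a twist rule is obtained by listing the pairs of points that change places (Lemma \ref{twistlem}).

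The statement of Theorem \ref{main}, the induction on twists and the correspondence between generators before and after a twist are Wedrich's. He also interprets the gradings as winding numbers in a configuration space \cite[\S4.5]{Wed}. For equal colors, Sto\v si\'c and Wedrich \cite{SW} put the decategorified invariants into quiver form, and Higgins \cite{Hig1} computes the quiver data from winding numbers of configurations of one and two points. The latter is the closest precedent for the shape of \eqref{deg}. See also \cite{Hig2} for minimal $\mathfrak{sl}_N$ complexes of rational tangles in terms of a Fukaya category. The continuous secant angle is the device from Hopf's proof of the Umlaufsatz \cite{Hop}.

We use no result of \cite{Wed}. Although the twist rules are part of the definition of the complex, we also derive them, by a single computation, from the two formulas of Cautis \cite{Cau} on which Wedrich's derivation rests.

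\subsection*{Structure of this paper}
Section \ref{alg} sets up the complex and reduces the twist rules to one formula and its mirror image. Section \ref{geom} describes the picture and proves Theorems \ref{formula} and \ref{main}. It needs only Proposition \ref{rules} and Definition \ref{complex} from the preceding material, together with their notation.

\section{The complex of a colored rational tangle}\label{alg}

\subsection{Rungs and crossings}
We work in the categorical skew Howe framework of \cite{Cau}. Two adjacent upward strands with labels $(c,c')$ have weight $c'-c$. The 1-morphisms $E^{(r)}$ and $F^{(r)}$ are rungs of label $r$ pointing to the right and to the left. A web with a label outside $\{0,\dots,N\}$ is zero. Powers of $q$ and $t$ denote shifts of the quantum and the homological grading. We write $C\simeq\sum f_hW_h$ if the complex $C$ is homotopy equivalent to one whose terms are given by this sum. The balanced quantum binomial coefficient has the renormalizations $\qbin hk^{\pm}=q^{\pm k(h-k)}\qbin hk$.

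In weight $\mu\geq0$ a crossing is the Rickard complex $\Theta1_\mu$, with terms $t^{-r}q^rF^{(\mu+r)}E^{(r)}1_\mu$ for $r\geq 0$. We need the following formulas, for $\mu,k,r\geq0$ and $0\leq p\leq\nu$:
\begin{align}
E^{(k)}E^{(r)}&\cong\qbin{k+r}{k}E^{(k+r)},\label{merge}\\
\Theta1_\mu F^{(k)}&\simeq t^{-k}q^{k(\mu+k+1)}\,E^{(k)}\Theta1_{\mu+2k},\label{commute}\\
\Theta1_\nu E^{(p)}&\simeq\sum_{r\geq0}t^{-r}q^{r(p+1)}E^{(r)}F^{(\nu-p+r)}1_{\nu-2p}.\label{absorb}
\end{align}
For the first see \cite{KLMS}, where it is also shown that an $E$-rung and an $F$-rung commute when the bottom and top weights add up to zero. The other two are Corollary 4.6 and Proposition 4.5 of \cite{Cau}; compare \cite[Proposition 2.31]{HRW}.

We also use the standard symmetries of this calculus \cite{CKM}, \cite{Cau}. Webs are taken up to planar isotopy and up to reversing edges while replacing their labels $c$ by $N-c$. On a crossing, these moves cause only an overall shift. One may exchange $E$ with $F$ and negate all weights. Finally, reflecting a diagram dualizes its crossing complexes, so it reflects all webs and inverts $q$ and $t$.

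\subsection{Basic webs}
A \emph{positive rational tangle} arises from two vertical or two horizontal strands by repeatedly attaching a crossing, with the $SW$--$NE$ strand on top, above the tangle (a \emph{top twist} $T$) or on its right (a \emph{right twist} $R$). The $i$-colored strand enters at $SW$, and we call its other end $Y$. The $j$-colored strand enters at $X^+$ and leaves at $X^-$.

Let $Z_1,Z_2,Z_3$ be the ends at $NW$, $NE$, $SE$. We call $(Z_1,Z_2,Z_3)$ the \emph{type} of the tangle. The operation $T$ exchanges $Z_1$ with $Z_2$, and $R$ exchanges $Z_2$ with $Z_3$. In \cite{Wed} the six types are named
\begin{align*}
UP&=(Y,X^-,X^+), & OP&=(Y,X^+,X^-), & RI&=(X^+,X^-,Y),\\
UPs&=(X^-,Y,X^+), & OPs&=(X^-,X^+,Y), & RIs&=(X^+,Y,X^-).
\end{align*}
When oriented inward, the end $Z$ has label $N-i+\epsilon(Z)$, where
\[
\epsilon(Y)=0,\qquad\epsilon(X^-)=i-j\geq0,\qquad\epsilon(X^+)=i+j-N\leq0 .
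\]
Put $z(Z)=q^{|\epsilon(Z)|}$, that is,
\[
z(Y)=1,\qquad z(X^-)=s,\qquad z(X^+)=as^{-1}q^{-2j}.
\]
Then $m(Z)=qz(Z)t^{-1/2}$. We write $\epsilon_r,z_r,m_r$ for the values at $Z_r$. If all four ends are oriented upward, the bottom and top weights are
\[
\lambda=-\epsilon_1-\epsilon_2,\qquad\mu=\epsilon_1-\epsilon_2 .
\]

\begin{defi}
The \emph{basic web $W_k$ of weight $k$} is the ladder from $\lambda$ to $\mu$ with one $E$-rung and one $F$-rung, the smaller of which has label $k$. The lower rung is $F$ if $\lambda+\mu\leq0$ and $E$ if $\lambda+\mu\geq0$.
\end{defi}

These are the webs $UP[i,j,k],\dots,RIs[i,j,k]$ of \cite{Wed}, written as ladders.

\begin{lem}\label{square}
We have $W_k=0$ for $k>j$. Reflection in the $SW$--$NE$ diagonal takes $W_k$ of type $(Z_1,Z_2,Z_3)$ to $W_{j-k}$ of type $(Z_3,Z_2,Z_1)$.
\end{lem}
\begin{proof}
Reverse the upright strand on which a merge precedes a split. The ladder becomes a square with four legs, and the label of each leg is the sum of the labels of the two adjacent sides. The legs at $SW$ and $NE$ point outward and the other two inward, or, when $Z_2=X^+$, the other way round. The reflection preserves this description and exchanges horizontal with vertical sides.

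The leg labels lie in $\{i,j,N-i,N-j\}$, so they are at least $j$. One of them equals $j$: the leg at $NE$ if $Z_2=X^\pm$, and one of the legs $X^\pm$ if $Z_2=Y$. Every horizontal side meets every vertical side, so the smaller horizontal and the smaller vertical label add up to $j$. The former is $k$, hence the latter is $j-k$.
\end{proof}

\subsection{The twist rule}
\begin{prop}\label{rules}
Let $W_k$ have type $(Z_1,Z_2,Z_3)$, and let $W'_h$ denote the basic webs of the type obtained by twisting. Up to shifts independent of $k$,
\begin{align}
TW_k&\simeq\sum_{h=k}^j\Big(\frac{qz_1}{t}\Big)^{h}z_2^{\,k}\,q^{k^2}\qbin hk^+W'_h,\label{top}\\
RW_k&\simeq\sum_{h=0}^k\Big(\frac{qz_3}{t}\Big)^{h-j}z_2^{\,k-j}\,q^{-(j-k)^2}\qbin{j-h}{j-k}^-W'_h.\label{right}
\end{align}
\end{prop}
\begin{proof}
Since $\epsilon_1\epsilon_2\leq0$, we may assume, after exchanging $E$ and $F$ if necessary, that $\lambda=d-n$ and $\mu=d+n$, where $n=|\epsilon_1|$ and $d=|\epsilon_2|$. Then $W_k=F^{(k)}E^{(n+k)}1_\lambda$ and $W'_h=E^{(h)}F^{(d+h)}1_\lambda$. Applying \eqref{commute}, then \eqref{absorb} with $r=h-k$, and then \eqref{merge}, we get
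\[
\Theta W_k\simeq t^{-k}q^{k(d+n+k+1)}E^{(k)}\Theta1_{d+n+2k}E^{(n+k)}
\simeq\sum_{h\geq k}t^{-h}q^{kd+h(n+k+1)}\qbin hkW'_h .
\]
This is \eqref{top}. Reflection in the diagonal exchanges $T$ and $R$, so \eqref{right} follows from Lemma \ref{square}.
\end{proof}

Substituting the six types gives the twelve rules of \cite[\S3.3]{Wed}, up to overall shifts.

\begin{defi}\label{complex}
The \emph{colored HOMFLY complex} of two vertical strands is $W_0$, and that of two horizontal strands is $W_j$. For each further twist, every term is replaced according to Proposition \ref{rules}, and the differential is transferred along these homotopy equivalences. The summands $W_h$ of the result are its \emph{generators of weight $h$}. Their sum, with the shifts as coefficients and with $a,q,s,t$ regarded as independent variables, is the \emph{Poincar\'e polynomial}.
\end{defi}

\section{The geometric model}\label{geom}

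\subsection{Diagrams and states}
A \emph{diagram} of type $(Z_1,Z_2,Z_3)$ consists of marked points $Z_1<Z_2<Z_3$ on the real axis of $\mathbb C$, a vertical line $w$ between $Z_1$ and $Z_2$, a vertical line $u$ between $Z_2$ and $Z_3$, and a smooth embedded arc $\alpha$. The arc joins $X^+$ to $X^-$, avoids $Y$ and is transverse to both lines. For a trivial tangle, $\alpha$ is a segment of the real axis.

To perform a \emph{top twist}, first compress the picture so that there is a round disc $K$ as follows. It is centered at $w\cap\mathbb R$, lies to the left of $u$, and contains $Z_1$ and $Z_2$. It also contains the part of $\alpha$ to the left of $u$, except for horizontal segments from $\partial K$ to the points of $\alpha\cap u$. Now rotate $K$ counterclockwise by $\pi$, by an ambient isotopy supported near $K$, while $w$ and $u$ stay in place. The segments are dragged over the top of $K$, and we call them \emph{overpasses}. From $u$ until after they have crossed $w$, we draw them as graphs over the real axis that pass above $K$.
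\[
\begin{tikzpicture}[baseline=0pt]
\draw[dashed] (0,0) circle (1);
\draw (0,-1.4)--(0,1.6) node[above]{$w$};
\draw (1.7,-1.4)--(1.7,1.6) node[above]{$u$};
\draw[thick] (2.4,0)..controls(2.2,0.3)and(2,0.3)..(1.7,0.3)--(0.2,0.3)
 ..controls(-0.1,0.3)and(-0.3,0.2)..(-0.5,0);
\fill (-0.5,0) circle (1.5pt) node[below]{$\scriptstyle Z_1$};
\fill (0.5,0) circle (1.5pt) node[below]{$\scriptstyle Z_2$};
\fill (2.4,0) circle (1.5pt) node[below]{$\scriptstyle Z_3$};
\node at (-1.05,-0.9){$K$};
\end{tikzpicture}
\quad\longrightarrow\quad
\begin{tikzpicture}[baseline=0pt]
\draw[dashed] (0,0) circle (1);
\draw (0,-1.4)--(0,1.6) node[above]{$w$};
\draw (1.7,-1.4)--(1.7,1.6) node[above]{$u$};
\draw[thick] (2.4,0)..controls(2.2,0.3)and(2,0.3)..(1.7,0.3)
 ..controls(1.2,0.3)and(1.1,1.25)..(0,1.25)
 ..controls(-0.75,1.25)and(-1.25,0.7)..(-1.25,0.1)
 ..controls(-1.25,-0.2)and(-1.15,-0.3)..(-0.95,-0.3)--(-0.2,-0.3)
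 ..controls(0.1,-0.3)and(0.3,-0.2)..(0.5,0);
\fill (-0.5,0) circle (1.5pt) node[above]{$\scriptstyle Z_2$};
\fill (0.5,0) circle (1.5pt) node[above]{$\scriptstyle Z_1$};
\fill (2.4,0) circle (1.5pt) node[below]{$\scriptstyle Z_3$};
\end{tikzpicture}
\]
A \emph{right twist} is the mirror image of this operation in a vertical line. The diagram of a positive rational tangle is obtained by following its sequence of twists.

\begin{lem}\label{taut}
In the diagram of a positive rational tangle, cut $\alpha$ along $w$ and $u$. Every piece ends at a marked point, or returns to the same vertical around a marked point, or runs from $w$ to $u$ above the middle point.
\end{lem}
\begin{proof}
This holds for the trivial tangles, and by symmetry it suffices to consider a top twist. The pieces to the right of $u$ do not change. The new middle pieces are the rotated left pieces and the overpasses. The new left pieces are the rotated middle pieces, with their former ends on $u$ prolonged to $w$ along overpasses. Those that ended at $Z_2$ or went around it still do so. Those that passed above $Z_2$ now pass below it and return above it.
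\end{proof}

A twist of a tangle acts on its boundary sphere by a half twist. Thus $\alpha$ is the $j$-colored strand, pushed into that sphere and drawn with $SW$ at infinity. By the lemma it forms no empty bigon with a vertical, so it is in minimal position. We have therefore recovered the bridge picture of \cite[\S4.1]{Wed}.

\begin{defi}
For $0\leq h\leq j$, replace $w$ by $h$ close parallels and $u$ by $j-h$ close parallels. Number these $j$ verticals from left to right. A \emph{state of weight $h$} is a tuple $\bar x=(x_1,\dots,x_j)$ in which $x_r$ is an intersection point of $\alpha$ with the $r$-th vertical.

A \emph{simple disc} for a vertical is the closure, with the standard orientation, of a bounded component of the complement of $\alpha$ and that vertical. A \emph{simple slide} takes a state of weight $h$ to one of weight $h-1$. It moves the $h$-th vertical across the middle point, and it moves $x_h$ along a piece of $\alpha$ that runs from $w$ to $u$.
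\end{defi}

\subsection{The main theorem}

\begin{thm}[Wedrich]\label{main}
The generators of weight $h$ of the colored HOMFLY complex of a positive rational tangle are in bijection with the states of weight $h$ of its diagram. The bijection can be chosen so that the following rules hold, and these rules determine all relative gradings.
\begin{enumerate}
\item Let $\bar x$ and $\bar x'$ have the same weight and differ only in the $k$-th entry. Let $\gamma$ be the loop that runs from $x_k$ to $x'_k$ along $\alpha$ and returns along the $k$-th vertical. Write the $2$-chain bounded by $\gamma$ as a combination $\sum n_DD$ of simple discs. Then the shift from $\bar x$ to $\bar x'$ is the product of an additive and a non-additive part,
\[
\prod_D\big((D\cdot X^+)(D\cdot X^-)(D\cdot Y)\big)^{n_D}\quad\text{and}\quad\prod_D\prod_{r\neq k}(D\cdot x_r)^{n_D}.
\]
Here $D\cdot p=1$ if $p\notin D$, and otherwise
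\[
D\cdot X^+=\frac{a^2}{tq^{4j-2}s^2},\quad D\cdot X^-=\frac{q^2s^2}{t},\quad D\cdot Y=\frac{q^2}{t},\quad
D\cdot x_r=\begin{cases}q^4&\text{if }x_r\in D^\circ,\\ q^2&\text{if }x_r\in\partial D.\end{cases}
\]
\item A simple slide across $Y$, $X^-$ or $X^+$ causes the shift $\dfrac tq$, $\dfrac t{qs}$ or $\dfrac{tq^{2j-1}s}a$, respectively.
\end{enumerate}
\end{thm}

We first define the integers $b$ in \eqref{deg}. Then we show that $\deg$ obeys the twist rule, and that it satisfies (1) and (2).

Choose a regular parametrization $\alpha\colon[0,1]\to\mathbb C$. The secant map
\[
(\xi,\eta)\mapsto\frac{\alpha(\xi)-\alpha(\eta)}{\xi-\eta},
\]
extended to the diagonal by the derivative, is continuous, symmetric and nowhere zero on the square. It therefore has a continuous argument, which is again symmetric. We denote it by $\theta(x,p)$, where $x=\alpha(\xi)$ and $p=\alpha(\eta)$. For each marked point $Z$, let $\theta(x,Z)$ be a continuous argument of $x-Z$ on the interior of $\alpha$.

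\begin{defi}
If $x$ and $p$ have different real parts, then $b(x,p)$ is the integer nearest to $\theta(x,p)/\pi$. The \emph{degree} of a state is given by \eqref{deg}.
\end{defi}

A different choice of the four arguments multiplies the degrees of all states by the same monomial. When the arc is moved by an isotopy, we carry the arguments along continuously. The next property is immediate from the definition, because $\theta(x,p)$ is an angle of the line through $x$ and $p$.
\begin{quote}
$(*)$ During a motion of the arc and of the points, $b(x,p)$ changes only when $x$ and $p$ have the same real part. It increases by $1$ when the upper point passes the lower one from right to left.
\end{quote}
In particular, degrees are not affected by compressing the picture or by moving the parallels without changing their order.

For $S\subset\{1,\dots,h\}$, let $\inv(S)$ be the number of pairs $1\leq r<r'\leq h$ with $r\notin S$ and $r'\in S$. We recall the classical identity \cite[Proposition 1.7.1]{Sta}
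\begin{equation}\label{gauss}
\sum_{|S|=k}q^{2\inv(S)}=\qbin hk^+ .
\end{equation}

\begin{lem}\label{twistlem}
Let $P'$ arise by a top twist from a diagram $P$ of type $(Z_1,Z_2,Z_3)$. The states $\bar x$ of weight $h$ of $P'$ are in bijection with the pairs $(\bar y,S)$, where $\bar y$ is a state of $P$ of some weight $k\leq h$ and $S$ is a $k$-element subset of $\{1,\dots,h\}$. Under this bijection,
\[
\deg(\bar x)=\deg(\bar y)\,\Big(\frac{qz_1}t\Big)^hz_2^{\,k}\,q^{k^2+2\inv(S)} .
\]
\end{lem}
\begin{proof}
Given $(\bar y,S)$, we construct $\bar x$ in two steps. First rotate $K$, together with the $k$ points of $\bar y$ inside it. We place the left parallels of $P$ so that these points land on the verticals numbered by $S$. Then slide the $h-k$ leftmost of the remaining points along their overpasses to the other $h-k$ left verticals, keeping their order. Each point of $\alpha\cap w$ in $P'$ lies either in $K$ or on an overpass. Hence every $\bar x$ arises in this way exactly once, with $S=\{r:x_r\in K\}$.

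During the rotation, the line through any two points of $K$ turns by $\pi$. The points outside $K$ are fixed and lie to its right. So $b$ increases by $1$ on the pairs inside $K$ and is unchanged on all other pairs. The disc contains $Z_1$, $Z_2$ and $k$ points of the state, which gives the factor $m_1^km_2^kq^{k(k-1)}$.

During the slide, let the real parts vary linearly in time, so that the sliding points do not pass one another. The point that ends at $x_r$ passes from right to left above $Z_1$, which is now the middle point, and above each $x_{r'}$ with $r'\in S$ and $r'>r$. It passes nothing else. By $(*)$ this gives the factor $m_1^{h-k}q^{2\inv(S)}$.

Finally, the change of weight contributes $t^{-(h-k)/2}$. Since $m_r=qz_rt^{-1/2}$, the product of the three factors is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We use induction on the number of twists. The diagram of a trivial tangle has a single state. Its weight is $0$ for vertical strands and $j$ for horizontal strands, in agreement with Definition \ref{complex}. By Lemma \ref{twistlem} and \eqref{gauss}, a top twist transforms $\sum\deg(\bar x)W_h$ by the rule \eqref{top}.

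Reflection in a vertical line exchanges top and right twists, and it reverses the type. It replaces $h$ by $j-h$, $\theta$ by $\pi-\theta$, and $b$ by $1-b$. Hence it inverts all degrees, up to a common monomial. The same substitutions turn \eqref{top} into \eqref{right}, which settles the right twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{formula} provides a bijection under which the grading is $\deg$, up to an overall shift. It remains to check the two rules for $\deg$.

(1) Let $p$ be a marked point or one of the $x_r$ with $r\neq k$. Let $n_+$ and $n_-$ be the winding numbers of $\gamma$ just to the left and just to the right of $\alpha$ at $p$. If $p\notin\gamma$, both mean the winding number about $p$. We claim that
\begin{equation}\label{wind}
b(x'_k,p)-b(x_k,p)=n_++n_- .
\end{equation}
Follow the angle of the line through $p$ and a point that travels around $\gamma$. If $p\notin\gamma$, its total change is $2\pi n_\pm$. If $p\in\gamma$, the angle is continued through $p$ by the tangent line. A small detour around $p$, on one side or the other, would add $\pi$ or $-\pi$ to the total change. The two modified loops have winding numbers $n_+$ and $n_-$ about $p$, so the total change is the average $\pi(n_++n_-)$ in this case too. On the way back along the vertical, the line through $p$ is never vertical, so the rounded angle is constant there. This proves \eqref{wind}.

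By \eqref{wind}, a marked point $Z$ contributes $m(Z)^{2n_\pm}$ to $\deg(\bar x')/\deg(\bar x)$. This is the factor in rule (1), since $D\cdot Z=m(Z)^2$ for $Z\in D$. A point $x_r$ contributes $q^{2(n_++n_-)}$, that is, $q^{2n_D}$ for each side of $\alpha$ at $x_r$ that a simple disc $D$ occupies. A disc occupies both sides if $x_r\in D^\circ$ and one side if $x_r\in\partial D$, so this agrees with rule (1) as well.

(2) By Lemma \ref{taut}, the sliding point passes above $Z_2$ from left to right. All other marked points and entries of the state lie outside the strip in which it moves. By $(*)$ the degree is multiplied by $t^{1/2}m_2^{-1}=t/(qz_2)$, which gives the three stated values.

Any two states of equal weight are connected by changing one entry at a time. If states of different weights exist, then $\alpha$ meets both $w$ and $u$. It then has a piece running from one to the other, so any two consecutive weights are connected by a simple slide. Thus the rules determine all relative gradings.
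\end{proof}

\begin{rem}
The additive part of the grading is formula \eqref{deg} without its last product. For this grading, the sum over the states of weight $h$ factors as $G_w^{\,h}G_u^{\,j-h}$, where $G_w$ and $G_u$ are the sums of the contributions of the single points of $\alpha\cap w$ and $\alpha\cap u$. This is the exponential growth property that Wedrich draws from the model.
\end{rem}

\subsection{An example}
Apply three top twists to the trivial tangle of type $UP$, and let $j=2$. The diagram has type $(X^-,Y,X^+)$. Starting at $X^+$, the arc crosses $u$ at a point $D$, passes above $Y$ and crosses $w$ at $A$. It turns counterclockwise around $X^-$ to $C\in w$, then counterclockwise around $Y$ to $B\in w$, and ends at $X^-$.

Normalize the state $(D,D)$ to have degree $1$. The points $D,A,C,B$ contribute
\[
1,\qquad \frac qt,\qquad\frac{q^3s^2}{t^2},\qquad\frac{q^5s^2}{t^3}
\]
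to the additive part. The exponents $b(x_1,x_2)$, relative to their value at $(D,D)$, are
\[
\begin{array}{c|cccc}
x_1\backslash x_2&D&A&C&B\\\hline
A&0&0&1&1\\
C&0&0&1&1\\
B&0&0&2&2
\end{array}
\]
For instance, $\deg(B,C)=q^4\cdot q^8s^4t^{-5}$. The thirteen degrees obtained in this way are those listed in \cite[\S4.4]{Wed}.

\end{document}
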